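\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ptwo}{\mathbb{P}^2}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

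\begin{document}\title[A Stretching Law for General Tensor Products]{A Stretching Law for the Cohomology of General Tensor Products on del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Coskun, Huizenga, and Kopper computed the cohomology of the tensor product of two general stable bundles on $\Ptwo$, assuming that one of the Chern characters is sufficiently divisible. We remove this assumption by proving that, on every del Pezzo surface, stretching the two Chern characters by factors $m$ and $n$ multiplies the dimension of each cohomology group by exactly $mn$.
\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Intro}
Given general semistable vector bundles $F$ and $G$ on a del Pezzo surface, Riemann--Roch determines $\chi(F\otimes G)$ but not the individual numbers $h^i(F\otimes G)$. These numbers decide which Brill--Noether loci are divisors. They therefore enter the study of effective cones of moduli spaces \cite{CHW}, and their vanishing is a hypothesis in the formulation of strange duality \cite{BGJ}. The Chern characters can be stretched: let $F_m$ and $G_n$ be general deformations of $F^{\oplus m}$ and $G^{\oplus n}$. Semicontinuity gives
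\begin{equation}\label{Easy}
h^i(F_m\otimes G_n)\leq mn\,h^i(F\otimes G).
\end{equation}
The reverse inequality is a saturation statement, since it allows a vanishing theorem in high rank to be brought down to the original ranks. Its analogue for general representations of quivers follows from the work of Schofield \cite{Schofield} and Crawley-Boevey \cite{CB}.

On $\Ptwo$, G\"ottsche and Hirschowitz \cite{GH} computed $h^i(F\otimes G)$ when $G$ is a line bundle. The strongest result is that of Coskun, Huizenga, and Kopper \cite{CHK}. They settle the case in which one bundle is exceptional. For all other pairs of general stable bundles they compute every $h^i(F\otimes G)$, provided that $\ch G$ is sufficiently divisible in terms of $\ch F$. This left open whether the divisibility is needed, and with it the problem for bundles of prescribed ranks. For a single bundle on other del Pezzo surfaces, see \cite{CH,LZ}.

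We show that (\ref{Easy}) is always an equality. The proof does not use the birational geometry of the moduli spaces or the classification of exceptional bundles, and it applies to every del Pezzo surface.

\begin{thm}\label{MainTheorem}
Let $S$ be a complex del Pezzo surface with any polarization. Let $F$ be a semistable vector bundle and $G$ a semistable torsion-free sheaf, with $(F,G)$ general in a component of the moduli stack of such pairs. Then
\[
h^0(F_m\otimes G_n)=mn\,h^0(F\otimes G)
\]
for all $m,n\geq1$. If $G$ is locally free, or if $H^2(F\otimes G)=0$, the same equality holds for $h^1$ and $h^2$.
\end{thm}

In particular, on any del Pezzo surface, two general semistable bundles are cohomologically orthogonal as soon as some pair of their stretches is.

\begin{rem}
This removes the divisibility hypothesis from \cite[Theorem 1.2]{CHK}. Let $F$ and $G$ be general stable bundles on $\Ptwo$, neither exceptional. Then $G_n$ is the general stable bundle of character $n\ch G$ \cite{DLP,LeP}. Choose $n$ so that their theorem applies to $(F,G_n)$, and divide its answer by $n$ to obtain $h^i(F\otimes G)$.

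Here are two concrete consequences. Write $\Delta=\frac12(c_1/\rk)^2-\ch_2/\rk$. It is shown in \cite{CHK} that if $\Delta(F),\Delta(G)\geq3$ and $\ch G$ is sufficiently divisible, then $F\otimes G$ has at most one nonzero cohomology group. We conclude:
\begin{enumerate}
\item For \emph{all} general stable bundles $F,G$ on $\Ptwo$ with $\Delta(F),\Delta(G)\geq3$, the bundle $F\otimes G$ has at most one nonzero cohomology group.
\item If $F$ is a general stable bundle with $\Delta(F)\geq3$ and $Z$ consists of at least three general points, then $H^0(F)\to H^0(F|_Z)$ has maximal rank.
\end{enumerate}
For (2) we may assume $H^0(F)\neq0$, so that $H^2(F\otimes I_Z)=0$. Apply the theorem with $G=I_Z$, noting that for $n\geq2$ the sheaf $G_n$ is a stable bundle with $\Delta=|Z|$. $\square$
\end{rem}

\begin{rem}
The last sentence of the theorem needs its hypothesis. For $F=\OO_{\Ptwo}(-3)$ and $G=I_Z$ as above, $h^2(F\otimes G)=1$ while $h^2(F\otimes G_2)=0$. We do not treat torsion sheaves, or pairs in which neither sheaf is locally free. $\square$
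\end{rem}

The proof adapts the trading argument of Sherman \cite{Sherman1,Sherman2}, which builds on \cite[Theorem 5.2]{Schofield} and \cite{Belkale}. There, a pair of objects is exchanged for a smaller pair, formed with the kernel of a general homomorphism. One shows that the exchange preserves the group being computed, and that the new pair is general enough for the argument to be repeated. On a surface, $\Ext^2$ groups obstruct the second step. We therefore trade through a general \emph{extension}. With $V=F^*$ and $W=G$, we form an extension $E$ of an anticanonical twist of $W$ by $V$. For the right twist, $E$ is general in its own moduli, and $\Hom(V,W)$ is a space of twisted endomorphisms of $E$. A general sheaf turns out to be the direct sum of its Harder--Narasimhan factors, and these factors supply the smaller pairs.

This splitting (Proposition \ref{Splitting}) is an analogue of Kac's canonical decomposition \cite{Kac}. For rigid sheaves it is due to Kuleshov and Orlov \cite{KO}, from whom we also take the idea of restricting to an anticanonical curve. The study of Harder--Narasimhan filtrations in complete families goes back to Dr\'ezet and Le Potier \cite{DLP}.

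\subsection{Notation}
Throughout, $S$ is a smooth complex projective surface with $-K$ ample. We fix a smooth curve $D\in|-K|$, necessarily of genus one, with equation $s$. For a sheaf $X$ we write
\[
X\tw{k}=X\otimes\OO(-kK),\qquad X_D=X\otimes\OO_D,\qquad \mu(X)=\frac{-K\cdot c_1(X)}{\rk X}.
\]
From Section \ref{Preliminaries} on, \emph{stable} and \emph{semistable} refer to this slope unless another polarization is mentioned. Sheaves on $S$ denoted by single capital letters are torsion-free, and $\MM$ is the stack of such sheaves. We abbreviate $X^{\oplus n}$ to $X^n$, and write $\hom$ and $\ext^i$ for dimensions. A morphism or an extension class keeps its name after twisting.

\section{Preliminaries}\label{Preliminaries}

\subsection{Slopes}
In our notation, Serre duality reads
\[
\Ext^i(X,Y)^*\cong\Ext^{2-i}(Y,X\tw{-1}).
\]

\begin{lem}\label{Slopes}
Let $X$ and $Y$ be semistable.
\begin{enumerate}
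\item If $\mu(X)>\mu(Y)$, then $\Hom(X,Y)=0$.
\item If $\mu(X)\leq\mu(Y)$, then $\Ext^2(X,Y)=0$, and the map
\[\Ext^1(X,Y)\to H^0(\sExt^1(X,Y))\]
is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is standard, and it gives the vanishing in (2) by duality. The sheaf $\sHom(X,Y)$ has finite colength in $\sHom(X^{**},Y^{**})$, and the double duals are semistable bundles. Hence $H^2(\sHom(X,Y))=\Ext^2(X^{**},Y^{**})=0$. The local-to-global spectral sequence gives the surjectivity.
\end{proof}

\subsection{Complete Families}
Consider a flat family of tuples $(X^{(1)}_b,\dots,X^{(k)}_b)$ over a smooth irreducible variety $B$. It is \emph{complete at $b$} if the Kodaira--Spencer map
\[
T_bB\to\bigoplus_{i=1}^k\Ext^1(X_b^{(i)},X_b^{(i)})
\]
is surjective, and \emph{complete} if this holds for all $b$. A property holds for the \emph{general} member if it holds over a dense open subset of $B$. We use the following standard facts; see \cite[Chapter 2]{HL}.
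\begin{itemize}
\item[C1.] A family is complete at $b$ exactly when $B\to\MM^k$ is smooth at $b$. In that case, neighborhoods of $b$ map onto neighborhoods of its image in $\MM^k$.
\item[C2.] A sheaf $X$ with $\Ext^2(X,X)=0$ is a member of a complete family.
\item[C3.] Stability and semistability are open conditions. In any flat family of sheaves on $S$ or bundles on $D$, the Harder--Narasimhan filtrations of the members form a filtration with flat factors over a dense open subset of $B$.
\end{itemize}

\subsection{Parameter Spaces}
An exact sequence
\begin{equation}\label{Sequence}
0\to T\to E\to U\to0,\qquad\text{with class }\eta\in\Ext^1(U,T),
\end{equation}
can be deformed starting from its middle term or from its ends. We need a parameter space for each point of view.

\begin{defn}
The class $\eta$ is \emph{mobile} if
\[
\alpha\circ\eta=0=\eta\circ\beta\quad\text{in }\Ext^2(U,T)
\]
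for all $\alpha\in\Ext^1(T,T)$ and $\beta\in\Ext^1(U,U)$.
\end{defn}

If $\eta$ is mobile, then so is the diagonal class $\eta^{\oplus n}\in\Ext^1(U^n,T^n)$, because the condition can be checked one matrix entry at a time. The next two lemmas are proved in Appendix \ref{Representability}.

\begin{lem}\label{QuotLemma}
Suppose that $E$ in \textup{(\ref{Sequence})} is the member at $b$ of a complete family over $B$. Regard the sequence as a point $q$ of the relative Quot scheme $\bQ\to B$. Let
\[o:\Ext^1(E,E)\to\Ext^1(T,U)\]
be the natural map.
\begin{enumerate}
\item The kernel of $T_q\bQ\to T_bB$ is $\Hom(T,U)$. This differential is surjective if and only if $o=0$. If $\Ext^1(T,U)=0$, then $\bQ\to B$ is smooth at $q$.
\item If $\bQ$ is smooth at $q$ and $\eta$ is mobile, then the family of pairs $(T,U)$ over $\bQ$ is complete at $q$.
\end{enumerate}
Moreover, for any sequence \textup{(\ref{Sequence})}:
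\begin{enumerate}
\setcounter{enumi}{2}
\item If $\Ext^2(E,T)=\Ext^2(U,U)=0$, then $o$ is surjective.
\end{enumerate}
\end{lem}

\begin{lem}\label{ExtLemma}
Let $(T_b,U_b)$ be a complete family over an affine variety $B$. Suppose that $\Hom(U_b,T_b)=0$ and that each $\ext^i(U_b,T_b)$ is independent of $b$. Then the spaces $\Ext^1(U_b,T_b)$ form a vector bundle $\bX\to B$, whose total space carries a universal extension.
\begin{enumerate}
\item Every class $\eta\in\bX$ is mobile.
\item If $\Ext^1(T_b,U_b)=0$ for all $b$, then the middle terms form a complete family over $\bX$.
\end{enumerate}
\end{lem}

\subsection{The Anticanonical Curve}
We say that a sheaf $X$ \emph{restricts well} if it is locally free along $D$ and $X_D$ is a semistable bundle. The slope of $X_D$ is then $\mu(X)$.

\begin{lem}\label{Restriction}
The general member of a complete family of semistable sheaves restricts well.
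\end{lem}
\begin{proof}
Let $r$ be the rank. We first prove local freeness along $D$, by the argument of \cite[Chapter 17]{LeP}. Suppose that $X=X_b$ is not locally free at $p$. Near $(b,p)$, the family is the cokernel of an injective map $\OO^a\to\OO^{a+r}$ whose matrix vanishes at $(b,p)$. Up to sign, the derivative of this matrix along $B$ is the composite
\[
T_bB\to\Ext^1(X,X)\to\sExt^1(X,X)\otimes\CC(p)=\Hom(\CC^a,\CC^{a+r}).
\]
It is surjective by completeness and Lemma \ref{Slopes}(2). Noninjective matrices have codimension $r+1\geq2$, so the members that fail to be locally free at $p$ have codimension at least $2$ in $B$. Letting $p$ run over $D$, we see that the general member is locally free along $D$.

For semistability of $X_D$ we use induction on $r$. Suppose first that the general member $X$ is stable, hence simple. There is an exact sequence
\[
\Ext^1(X,X)\to H^1(\sEnd X_D)\to\Ext^2(X,X\tw{-1})\cong\CC.
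\]
The image of the first map has codimension at most one. It consists of traceless classes, since $H^1(\OO_S)=0$. Together with $H^1(\OO_D)\cdot\mathrm{id}$, it therefore spans $H^1(\sEnd X_D)$.

Assume that the general $X_D$ is unstable, with maximal destabilizing subbundle $P$. By C3, $P$ deforms along $B$. The surjection
\[
H^1(\sEnd X_D)\to\Ext^1_D(P,X_D/P)
\]
thus kills the image of $\Ext^1(X,X)$. It also kills $H^1(\OO_D)\cdot\mathrm{id}$, so its target is zero. This is impossible, because $\chi(P,X_D/P)<0$ on a curve of genus one.

Suppose now that no member is stable. Then each member is an extension $0\to T\to X\to U\to0$ of nonzero semistable sheaves of the same slope. Only countably many Hilbert polynomials occur, so such sequences fill an irreducible subvariety of a relative Quot scheme $\bQ$ that dominates $B$. At a general point $q$ of this subvariety, the map $T_q\bQ\to T_bB$ is surjective by generic smoothness. Hence $o=0$.

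All $\Ext^2$ groups among $T$, $X$, and $U$ vanish by Lemma \ref{Slopes}. So $o$ is also surjective, and $\Ext^1(T,U)=0$. By Lemma \ref{QuotLemma}, $\bQ$ is smooth over $B$ at $q$ and the family $(T,U)$ is complete there. By induction, $T$ and $U$ restrict well at a general point near $q$. Their extension $X$ then restricts well.
\end{proof}

\begin{cor}\label{Consequences}
Let $X$ and $Y$ be semistable sheaves that restrict well.
\begin{enumerate}
\item For $i\geq1$, multiplication by $s$ is an injection
\[\Ext^1(X,X\tw{-i-1})\to\Ext^1(X,X\tw{-i}).\]
\item If $\mu(X)>\mu(Y)$ and $\Ext^1(X,Y)=0$, then $\Ext^1(Y,X)=0$ and $Y$ is locally free.
\end{enumerate}
\end{cor}
\begin{proof}
The kernel in (1) is a quotient of $\Hom_D(X_D,X_D\tw{-i})=0$. For (2), consider the exact sequence
\[
\Ext^1(Y,X\tw{-1})\to\Ext^1(Y,X)\to\Ext^1_D(Y_D,X_D).
\]
The outer terms are dual to $\Ext^1(X,Y)$ and $\Hom_D(X_D,Y_D)$, and both vanish. So $\Ext^1(Y,X)=0$. By Lemma \ref{Slopes}(2), the finite length sheaf $\sExt^1(Y,X)$ is zero. At a point where $Y$ is not locally free, a minimal resolution of $Y$ and Nakayama's lemma would give this sheaf a nonzero stalk.
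\end{proof}

\section{The Theorem Translated into Deformations}\label{Translation}
We restate Theorem \ref{MainTheorem} as a local property of the function $\hom$ on $\MM\times\MM$. The new statement has no stability hypothesis.

\begin{defn}
A pair $(V,W)$ \emph{stretches} if, for every $n\geq1$, the function $\hom$ is constant in a neighborhood of $(V^n,W^n)$ in $\MM\times\MM$.
\end{defn}

By semicontinuity and C1, it is enough to check a lower bound on one family for each $n$.

\begin{lem}\label{Test}
Suppose that for each $n$ there is a family of pairs, complete at a member isomorphic to $(V^n,W^n)$, such that $\hom\geq n^2\hom(V,W)$ near that member. Then $(V,W)$ stretches.
\end{lem}

\begin{thm}\label{MainTheoremTranslated}
In every complete family of pairs $(V,W)$ with $V$ locally free, the general pair stretches.
\end{thm}

This implies Theorem \ref{MainTheorem}, as follows. For any polarization $H$ we have $K\cdot H<0$, so an $H$-semistable sheaf $X$ has $\Ext^2(X,X)=0$. Thus $\MM$ is smooth at $F^m$ and $G^n$. Each lies on a unique component, which gives $F_m$ and $G_n$ their meaning. Moreover $(V,W)=(F^*,G)$ is a general member of a complete family, so it stretches.

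If $(X,Y)$ is close to $(V^m,W^n)$, then $(X^n,Y^m)$ is close to $(V^{mn},W^{mn})$. Hence
\[
mn\hom(X,Y)=(mn)^2\hom(V,W),
\]
which is the assertion about $h^0$. If $H^2(F\otimes G)=0$, the assertion about $h^2$ follows from (\ref{Easy}). If $G$ is locally free, it follows by Serre duality from the assertion about $h^0$ for $F^*$ and $G^*\tw{-1}$. The Euler characteristic then gives the assertion about $h^1$.

\section{Two-Step Filtrations}\label{TwoStep}
Let $V$ and $W$ be semistable with $\mu(V)\leq\mu(W)$. Fix $j\geq1$, put $U=W\tw{j}$, and take an extension
\[
0\to V\xrightarrow{\iota}E\xrightarrow{\pi}U\to0
\]
with class $\eta$. Since $U\tw{-j}=W$, there is a linear map
\[
\rho:\Hom(E,E\tw{-j})\to\Hom(V,W),\qquad\phi\mapsto\pi\circ\phi\circ\iota.
\]
The next proposition is our trading step, and plays the role of \cite[Proposition 3.1]{Sherman1}. Part (2) will be applied to a general pair. Part (1), which needs no genericity, will be applied to deformations of its stretches.

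\begin{prop}\label{Trading}
\leavevmode
\begin{enumerate}
\item The map $\rho$ is injective.
\item Suppose that $V$ and $W$ restrict well, that $\eta$ is mobile, and that
\[\Ext^1(V,W\tw{2j-1})=0.\]
Then $\rho$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{Slopes},
\[
\Hom(V,V\tw{-j})=\Hom(U,U\tw{-j})=\Hom(U,V\tw{-j})=0.
\]
Suppose $\rho(\phi)=0$. The first vanishing gives $\phi\circ\iota=0$, so $\phi$ comes from a map $U\to E\tw{-j}$. The other two show that this map is zero. This proves (1).

For (2), let $f\in\Hom(V,W)$. We claim that
\begin{equation}\label{TwoVanishings}
\eta\circ f=0\ \text{ in }\Ext^1(V,V\tw{-j}),\qquad f\circ\eta=0\ \text{ in }\Ext^1(U,U\tw{-j}).
\end{equation}
Put $g=s^{j-1}f\in\Hom(V,U\tw{-1})$. For $\alpha\in\Ext^1(V,V)$ and $\beta\in\Ext^1(U,U)$, mobility gives
\[
\tr(\eta\circ g\circ\alpha)=\pm\tr(g\circ\alpha\circ\eta)=0,\qquad\tr(g\circ\eta\circ\beta)=0
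\]
in $H^2(\OO(K))$. These traces are the Serre pairings of $\eta\circ g$ with $\alpha$ and of $g\circ\eta$ with $\beta$. Hence $\eta\circ g=0$ and $g\circ\eta=0$. By Corollary \ref{Consequences}(1) we may cancel the factor $s^{j-1}$, and (\ref{TwoVanishings}) follows.

Since $f\circ\eta=0$, the map $f$ extends to $\tilde f:E\to U\tw{-j}$. The obstruction to lifting $\tilde f$ to $E\tw{-j}$ is $\eta\circ\tilde f$, which lies in the middle term of the exact sequence
\[
\Ext^1(U,V\tw{-j})\to\Ext^1(E,V\tw{-j})\to\Ext^1(V,V\tw{-j}).
\]
Its image on the right is $\eta\circ f=0$. The group on the left is dual to $\Ext^1(V,W\tw{2j-1})$, which is zero. So $\tilde f$ lifts to some $\phi$, and $\rho(\phi)=f$.
\end{proof}

\section{Outline of the Proof of Theorem \ref{MainTheoremTranslated}}\label{Outline}
One first reduces to semistable $V$ and $W$. The only difficult case is the one where $\Hom(V,W)$ and $\Ext^1(V,W)$ are both nonzero. Let $j$ be the first twist from which all the groups $\Ext^1(V,W\tw{k})$ vanish. The nonvanishing at $j-1$ provides, by duality, a nonsplit extension $E$ of $W\tw{j}$ by $V$. The vanishing at $j$ ensures that $E$ moves in a complete family.

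By Proposition \ref{Splitting}, whose proof we postpone to Section \ref{Factors}, the general such $E$ is a direct sum of semistable sheaves $A_1,\dots,A_k$ of decreasing slopes, and these vary independently. Proposition \ref{Trading} then gives
\[
\Hom(V,W)\cong\bigoplus_{a>c}\Hom(A_a,A_c\tw{-j}).
\]
The pairs on the right have smaller total rank or closer slopes, so they stretch by induction. Finally, we run the trade backwards. Every small deformation of $(V^n,W\tw{j}^n)$ occurs as the pair of ends of a deformation of $E^n$, and so inherits the homomorphisms between its summands.

For a small example of the trade, let $S$ be the blowup of $\Ptwo$ at a point, with line class $L$ and exceptional curve $\ell$. Take $V=\OO$ and $W=\OO(L+2\ell)$, so that $\hom=3$ and $\ext^1=1$. Here $j=1$, and the extension is the Koszul sequence of $\ell$ and a quartic disjoint from it:
\[
0\to\OO\to\OO(4L)\oplus\OO(\ell)\to\OO(4L+\ell)\to0.
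\]
The new pair is $(\OO(\ell),\OO(L+\ell))$, for which $\hom=3$ and $\ext^1=0$.

\section{Proof of Theorem \ref{MainTheoremTranslated}}\label{MainProof}
It suffices to treat families of semistable pairs. Indeed, by Proposition \ref{Splitting}, a general pair decomposes as $V=\bigoplus V_a$ and $W=\bigoplus W_c$, where each $(V_a,W_c)$ is a general member of a complete family of semistable pairs. The $V_a$ are locally free. By Corollary \ref{Sums}, direct sums of deformations of the $V_a^n$ and of the $W_c^n$ give a family that is complete at $(V^n,W^n)$. If every $(V_a,W_c)$ stretches, then $(V,W)$ stretches by Lemma \ref{Test}.

So let $(V,W)$ be the general member of a complete family of semistable pairs over $B$, with $V$ locally free. If $\Hom(V,W)=0$, the pair stretches by semicontinuity. This covers the case $\mu(V)>\mu(W)$. For the remaining families we use induction on the \emph{size}
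\[
\big(\rk V+\rk W,\ \mu(W)-\mu(V)\big),
\]
ordered lexicographically. When the first entry is $N$, the second is a nonnegative element of $\frac{1}{N!}\mathbb{Z}$, so the sizes are well ordered.

We have $\Ext^2(V,W)=0$ by Lemma \ref{Slopes}. If also $\Ext^1(V,W)=0$, then $\hom=\chi$ near $(V^n,W^n)$, and the pair stretches. Assume from now on that $\Ext^1(V,W)\neq0$.

Because $V$ is locally free, Serre vanishing gives $\Ext^1(V_b,W_b\tw{k})=0$ for $k\gg0$, uniformly in $b$. After shrinking $B$, there is therefore an integer $j\geq1$ such that, for all $b$,
\begin{equation}\label{ChoiceOfJ}
\Ext^1(V_b,W_b\tw{j-1})\neq0,\qquad\Ext^1(V_b,W_b\tw{k})=0\quad\text{for }k\geq j.
\end{equation}
Put $U_b=W_b\tw{j}$. Then $\Hom(U_b,V_b)=0$ by slopes, while (\ref{ChoiceOfJ}) and duality give
\[
\Ext^1(V_b,U_b)=0,\qquad\Ext^1(U_b,V_b)\neq0.
\]
Shrink $B$ further so that it is affine, the numbers $\ext^i(U_b,V_b)$ are constant, and all members restrict well (Lemma \ref{Restriction}).

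Lemma \ref{ExtLemma} now provides a vector bundle $\bX\to B$ of positive rank, parametrizing extensions
\begin{equation}\label{TheExtension}
0\to V\to E\to U\to0.
\end{equation}
Their classes are mobile, and their middle terms form a complete family. Take a general point $\eta\in\bX$; in particular $\eta\neq0$. By Proposition \ref{Splitting}, $E\cong A_1\oplus\dots\oplus A_k$, where the $A_a$ are semistable of strictly decreasing slopes. Since $2j-1\geq j$, Proposition \ref{Trading}(2) applies. With Lemma \ref{Slopes}(1), it gives
\begin{equation}\label{Traded}
\hom(V,W)=\hom(E,E\tw{-j})=\sum_{a>c}\hom(A_a,A_c\tw{-j}).
\end{equation}

\begin{lem}\label{Smaller}
For $a>c$, the pair $(A_a,A_c\tw{-j})$ stretches.
\end{lem}
\begin{proof}
By Proposition \ref{Splitting}, this is a general member of a complete family of semistable pairs, and $A_a$ is locally free. If $\mu(A_a)>\mu(A_c\tw{-j})$ we are done. Otherwise it suffices to show that the size has dropped. For $k\geq3$ the total rank drops, so let $k=2$.

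Semistability of $V$ and $U$ gives $\mu(A_1)\leq\mu(U)$ and $\mu(A_2)\geq\mu(V)$. Therefore
\[
\mu(A_1\tw{-j})-\mu(A_2)\leq\mu(W)-\mu(V).
\]
Suppose equality holds. Then $\mu(A_1)=\mu(U)$ and $\mu(A_2)=\mu(V)$. Additivity of rank and degree forces $\rk A_2=\rk V$.

If $A_1\cap V$ were nonzero, its slope would be at most $\mu(V)<\mu(A_1)$. The image of $A_1$ in $U$ would then have slope greater than $\mu(U)$, which is impossible. So $V\to E/A_1=A_2$ is an injection between sheaves of the same rank and degree. Its cokernel has finite length, as $-K$ is ample. Since $V$ is locally free and $A_2$ is torsion-free, this injection is an isomorphism. It splits (\ref{TheExtension}), contrary to $\eta\neq0$.
\end{proof}

Fix $n\geq1$. By Corollary \ref{Sums}, there is a complete family of direct sums
\[
E_t=A_{1,t}\oplus\dots\oplus A_{k,t},\qquad t\in B',
\]
with $A_{a,t_0}=A_a^n$ at a point $t_0$. By Lemma \ref{Smaller} and (\ref{Traded}), we may shrink $B'$ around $t_0$ so that
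\begin{equation}\label{LowerBound}
\hom(E_t,E_t\tw{-j})\geq\sum_{a>c}\hom(A_{a,t},A_{c,t}\tw{-j})=n^2\hom(V,W)
\end{equation}
for all $t$.

The direct sum of $n$ copies of (\ref{TheExtension}) is a point $q_0$ of the relative Quot scheme $\bQ\to B'$. As $\Ext^1(V^n,U^n)=0$, the scheme $\bQ$ is smooth at $q_0$ by Lemma \ref{QuotLemma}(1). As $\eta^{\oplus n}$ is mobile, Lemma \ref{QuotLemma}(2) shows that the family of ends $(V_q,U_q)$ is complete at $q_0$. Setting $W_q=U_q\tw{-j}$, we obtain a family $(V_q,W_q)$ that is complete at $(V^n,W^n)$.

For $q$ near $q_0$, the sheaves $V_q$ and $W_q$ are semistable, with the same slopes as $V$ and $W$. If $q$ lies over $t$, then Proposition \ref{Trading}(1) and (\ref{LowerBound}) give
\[
\hom(V_q,W_q)\geq\hom(E_t,E_t\tw{-j})\geq n^2\hom(V,W).
\]
By Lemma \ref{Test}, $(V,W)$ stretches. The conditions imposed on $\eta$ do not depend on $n$ and hold on a dense open subset of $\bX$. Its image is a dense open subset of $B$, and the proof is complete. \qed

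\section{Vanishing of $\Ext^1$ for the Factors of $E$}\label{Factors}
It remains to prove the splitting used in Section \ref{MainProof}. This is the step which shows that the traded pairs are again general. It depends only on Section \ref{Preliminaries}.

\begin{prop}\label{Splitting}
Let $E$ be the general member of a complete family. Let $A_1,\dots,A_k$ be its Harder--Narasimhan factors, in order of decreasing slope.
\begin{enumerate}
\item $\Ext^1(A_a,A_c)=0$ for $a\neq c$. Hence the filtration splits, and
\[E\cong A_1\oplus\dots\oplus A_k.\]
\item The sheaves $A_2,\dots,A_k$ are locally free.
\item Under the identification $\Ext^1(E,E)=\bigoplus_a\Ext^1(A_a,A_a)$, the Kodaira--Spencer map of $E$ is that of $(A_1,\dots,A_k)$. In particular, these tuples form a complete family.
\end{enumerate}
\end{prop}
\begin{proof}
By C3 we may assume that the filtration exists over the whole base $B$. We use induction on $k$, the case $k=1$ being trivial.

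Let $T$ be a nonzero proper step of the filtration, and put $U=E/T$. By Lemma \ref{Slopes},
\[
\Hom(T,U)=0,\qquad\Ext^2(U,T)=0.
\]
The filtration defines a section of the relative Quot scheme $\bQ\to B$. Along this section the differential of $\bQ\to B$ is injective, by the first vanishing and Lemma \ref{QuotLemma}(1). So $\bQ$ is smooth there, and the section is a local isomorphism. The second vanishing makes the extension class mobile. Lemma \ref{QuotLemma} now tells us that the pairs $(T,U)$ form a complete family over $B$, and that
\begin{equation}\label{ZeroMap}
\Ext^1(E,E)\to\Ext^1(T,U)\quad\text{is zero.}
\end{equation}

Apply this with $T=A_1$, and again with $U=A_k$. By induction, the filtrations of $E/A_1$ and of $\ker(E\to A_k)$ split, and
\[
\Ext^1(A_a,A_c)=0\qquad\text{for }a\neq c\text{ with }\{a,c\}\neq\{1,k\}.
\]
Furthermore each $A_a$ moves in a complete family, so it restricts well by Lemma \ref{Restriction}.

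View $E$ as an extension of $A_2\oplus\dots\oplus A_k$ by $A_1$. Only the component of its class in $\Ext^1(A_k,A_1)$ can be nonzero. Thus
\[
E\cong E'\oplus A_2\oplus\dots\oplus A_{k-1},\qquad 0\to A_1\to E'\to A_k\to0,
\]
compatibly with the maps $A_1\to E\to A_k$. These maps induce
\[
\Ext^1(E,E)\to\Ext^1(A_1,A_k).
\]
This map factors through $\Ext^1(A_1,E/A_1)$, so it is zero by (\ref{ZeroMap}). On the other hand, $\Ext^2(E',A_1)=\Ext^2(A_k,A_k)=0$ by Lemma \ref{Slopes}. By Lemma \ref{QuotLemma}(3), the map is already surjective on the summand $\Ext^1(E',E')$. Therefore $\Ext^1(A_1,A_k)=0$.

Corollary \ref{Consequences}(2) now gives $\Ext^1(A_k,A_1)=0$, which completes (1). The same corollary, applied to $A_1$ and $A_a$, gives (2). Finally, a tangent vector to $B$ deforms $E$ together with its filtration. The diagonal components of its Kodaira--Spencer class are then the classes of the induced deformations of the $A_a$. There are no other components, by (1). This proves (3).
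\end{proof}

\begin{cor}\label{Sums}
In the setting of Proposition \ref{Splitting}, let $n\geq1$. Each $A_a^n$ is a member of a complete family. The direct sum of these families, over the product of their bases, is complete at $E^n$.
\end{cor}
\begin{proof}
The families exist by C2 and Lemma \ref{Slopes}. Their sum is complete at $E^n$ because $\Ext^1(E^n,E^n)=\bigoplus_a\Ext^1(A_a^n,A_a^n)$.
\end{proof}

\appendix

\section{Representability}\label{Representability}
We prove Lemmas \ref{QuotLemma} and \ref{ExtLemma}. The arguments are standard; see \cite[Section 2.2]{HL} for Quot schemes and \cite{Lange} for universal extensions.

Let $\mathcal{T}$ and $\mathcal{U}$ be flat deformations of $T$ and $U$ over $\CC[\epsilon]/(\epsilon^2)$, with classes $\alpha$ and $\beta$. Applying $\Ext^\bullet(\mathcal{U},-)$ to $0\to T\to\mathcal{T}\to T\to0$ gives an exact sequence
\begin{equation}\label{Lifting}
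\Ext^1(\mathcal{U},\mathcal{T})\to\Ext^1(U,T)\to\Ext^2(U,T).
\end{equation}
Up to sign, its second map is $\eta\mapsto\alpha\circ\eta-\eta\circ\beta$. Thus $\eta$ is mobile if and only if it lifts to every first order deformation of the pair $(T,U)$.

\begin{proof}[Proof of Lemma \ref{QuotLemma}]
For a flat family, the obstruction to lifting a quotient across a small extension of the base lies in $\Ext^1(T,U)$. When it vanishes, the lifts form a torsor under $\Hom(T,U)$. For a first order deformation of $E$ with class $\xi$, the obstruction is $\pm o(\xi)$. Since the family is complete, this gives (1).

For (2), take any first order deformations $\mathcal{T}$ and $\mathcal{U}$. By mobility, $\eta$ lifts to an extension $0\to\mathcal{T}\to\mathcal{E}\to\mathcal{U}\to0$. Its middle term is a flat deformation of $E$, so it is induced by a tangent vector to $B$. The quotient $\mathcal{E}\to\mathcal{U}$ lifts this vector to a tangent vector to $\bQ$, which induces $(\mathcal{T},\mathcal{U})$.

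For (3), factor $o$ as
\[
\Ext^1(E,E)\to\Ext^1(E,U)\to\Ext^1(T,U).
\]
The cokernels of the two maps embed in $\Ext^2(E,T)$ and $\Ext^2(U,U)$ respectively.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ExtLemma}]
Let $T_B$ and $U_B$ be the two families, and let $p:B\times S\to B$ be the projection. The complex $Rp_*R\sHom(U_B,T_B)$ is perfect, and its formation commutes with base change. Its fiberwise cohomology has constant dimension and $B$ is reduced, so its cohomology sheaves are locally free. Since $B$ is affine, the complex is the direct sum of their shifts.

Let $\bX$ be the total space of the first cohomology sheaf. For an affine $B$-scheme $Y$, the $B$-morphisms $Y\to\bX$ correspond to the elements of $\Ext^1(U_Y,T_Y)$. Taking $Y=\bX$ gives the universal extension.

By completeness, every first order deformation of $(T_b,U_b)$ comes from a tangent vector to $B$. This vector lifts to $\bX$ at any point $\eta$ over $b$. So $\eta$ is mobile by (\ref{Lifting}), which proves (1).

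For (2), let $\mathcal{E}$ be a first order deformation of the middle term of $\eta$. As $\Ext^1(T_b,U_b)=0$, the quotient $U_b$ lifts, giving an extension $0\to\mathcal{T}\to\mathcal{E}\to\mathcal{U}\to0$ of flat deformations. The pair $(\mathcal{T},\mathcal{U})$ comes from a tangent vector to $B$. The class of the extension lifts this vector to a tangent vector to $\bX$ at $\eta$, along which the universal extension pulls back to the given one. The resulting isomorphism of middle terms is the identity on the closed fiber, because $\Hom(U_b,T_b)=0$. Hence the class of $\mathcal{E}$ lies in the image of the Kodaira--Spencer map.
\end{proof}

\end{document}
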